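# Ordered groups with three conjugacy classes: embedding theorems and a problem of Kokorin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagayoko constructed a bi-ordered group with exactly three conjugacy classes. We prove that every ordered locally nilpotent group, and every residually torsion-free nilpotent group, embeds in such a group. The same holds with three replaced by any larger odd number. We also prove that *every* ordered group embeds in one in which each positive element is a product of two conjugates of any other positive element. The number two is optimal, and this solves Problem 2.28 of the Kourovka Notebook.

## 1. Introduction

An *ordered group* is a group with a linear order invariant under left and right multiplication. Embeddings of ordered groups, and actions on them, preserve the order.

### Previous results

Glass asked whether there is a non-trivial ordered group whose positive elements are all conjugate [5, Problem 3.31]. Such a group has exactly three conjugacy classes. Bagayoko [1, Theorem 3] constructed one from hyperseries, and I know of no stronger result.

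In his groups the centralizers of non-trivial elements are abelian [1, Proposition 4.27]. So neither these groups nor their ultrapowers contain a non-abelian nilpotent group or $F_2\times\mathbb Z$.

There is an obstruction to any general embedding theorem. An ordered group with finitely many conjugacy classes is divisible. Indeed, two of the powers $g^{n^i}$ are conjugate, so $g^{n^i}=h^{n^j}$ for some $h$ and some $i<j$, and roots are unique. Bludov [3] constructed ordered groups that embed in no divisible orderable group.

### New results

Call an ordered group *nilpotently approximable* if, for every finite set $S$ of positive elements, some homomorphism from $\langle S\rangle$ to an ordered nilpotent group maps $S$ to positive elements.

Every ordered locally nilpotent group has this property. So does every residually torsion-free nilpotent group, when ordered by means of orders on the factors of its isolated lower central series. Examples are free groups, right-angled Artin groups and pure braid groups.

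**Theorem A.** *Let $G$ be a nilpotently approximable ordered group and let $m\ge1$. Then $G$ embeds in an ordered group of cardinality $\max(|G|,\aleph_0)$ with exactly $2m+1$ conjugacy classes.*

The case $G=1$, $m=1$ is Bagayoko's existence theorem. Our proof uses neither that theorem nor hyperseries. Even numbers of classes cannot occur, because inversion exchanges the positive and negative classes.

**Theorem B.** *Every ordered group $G\neq 1$ embeds in an ordered group $E$ of the same cardinality such that*
$$\forall a,b>1\quad \exists x,y\qquad b=(xax^{-1})(yay^{-1}).$$

By Bludov's examples, two conjugates cannot be replaced by one, and Theorem A cannot hold for all ordered groups. We do not characterize the groups for which it does hold.

A group is *pro-orderable*, or an *$O^*$-group*, if every bi-invariant partial order on it extends to a bi-invariant linear order. Kokorin asked in 1967 whether every orderable group embeds in a pro-orderable group. The question is listed as open in the 2026 Kourovka Notebook [10, Problem 2.28]; it is also [5, Problem 3.15].

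**Corollary.** *Every orderable group embeds in a simple pro-orderable group with exactly two bi-invariant linear orders.*

*Proof.* In $E$, a conjugation-invariant subsemigroup that contains one positive element contains all of them. The same holds for negative elements. So $E$ is simple, and its only bi-invariant partial orders are equality, $\le$ and $\ge$. ∎

Theorem B rests on an amalgamation theorem for *tame* subgroups, defined in §2. Convex subgroups are tame.

**Theorem C.** *Let $A$ be a common ordered subgroup of ordered groups $G$ and $H$, tame in both. Then $G*_AH$ has a bi-invariant linear order extending those of $G$ and $H$.*

The case $A=1$ is Vinogradov's theorem [13]. Ordered groups do not amalgamate in general [7]. Bergman [2] studied the orderability of amalgams, and Bludov and Glass [4] settled the right-ordered case.

Sections 3–4 prove Theorems C and B. Sections 5–7 prove Theorem A and depend only on §2.

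## 2. Preliminaries

A *chain* is a linearly ordered set. We abbreviate "reverse well-ordered" to *rwo*. Unless stated otherwise, $N\rtimes T$ is ordered lexicographically, with $N$ convex.

Let $v(g)$ be the Archimedean class of $g$. Thus $v(g)\le v(h)$ means that $|g|\le|h|^n$ for some $n$, where $|g|=\max(g,g^{-1})$. Let $\Gamma(G)$ be the chain of classes of non-trivial elements, and put $v(1)=-\infty$. We use the following standard facts [6, Ch. IV].

- We have $v(gh)\le\max(v(g),v(h))$, with equality if $v(g)\ne v(h)$ or if $g,h>1$. If $v(g)>v(h)$, then $gh$ and $hg$ have the sign of $g$.
- The sets $G_{\le\gamma}=\{g:v(g)\le\gamma\}$ and $G_{<\gamma}=\{g:v(g)<\gamma\}$ are convex subgroups. There is a monotone homomorphism $\varphi_\gamma:G_{\le\gamma}\to\mathbb R$ with kernel $G_{<\gamma}$, unique up to a positive scalar (Hölder).
- $G$ acts on $\Gamma(G)$ by conjugation, and $g$ fixes every $\gamma\ge v(g)$.

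Let $A\le G$, so that $\Gamma(A)\subseteq\Gamma(G)$. Call $r\ne1$ *$A$-reduced* if $v(r)\notin\Gamma(A)$. Then $v(ra)=\max(v(r),v(a))$ for all $a\in A$, so $r$ has the least class in $rA$.

**Definition.** $A$ is *tame* in $G$ if every coset $gA\ne A$ contains an $A$-reduced element. A *line* is a subgroup order-isomorphic to $\mathbb R$.

**Lemma 1.**

1. *Convex subgroups and lines are tame, and $T$ is tame in $N\rtimes T$. Tameness is transitive.*
2. *Let $A$ be tame. Put $gA<hA$ if $g^{-1}hA$ contains a positive reduced element. This is a $G$-invariant linear order on $G/A$, and the orbits of every convex subgroup are intervals.*

*Proof.* (1) Every element outside a convex subgroup is reduced. A line $C$ of class $\gamma$ satisfies $\varphi_\gamma(C)=\mathbb R$, so if $v(g)=\gamma$ then $gC$ meets $G_{<\gamma}$. Non-trivial elements of $N$ are $T$-reduced.

Suppose $A$ is tame in $B$ and $B$ is tame in $G$. Write $g=rsa$, where $r$ is trivial or $B$-reduced, $s\in B$ is trivial or $A$-reduced, and $a\in A$. Then $rs$ is trivial or $A$-reduced.

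(2) The positive reduced elements form a semigroup $U$, normalized by $A$ and disjoint from $A$. Hence $UA=AUA$ is a semigroup, and $G=UA\sqcup A\sqcup(UA)^{-1}$. This gives the order.

Conjugates of convex subgroups are convex, so for the last claim it suffices to consider $A<rA<dA$, with $r\in U$ and $d$ in a convex subgroup $D$. If $r\notin D$, then $d^{-1}r\in U$, so $dA<rA$, a contradiction. ∎

**Lemma 2.** *Let $\sigma$ be an automorphism of a chain $X$. Let $L_x$ $(x\in X)$ be groups, and let $F_x:L_{\sigma^{-1}x}\to L_x$ be bijections with $F_x(1)=1$ for $x$ outside an rwo set $S$. Then there is $(h_x)\in\prod L_x$ such that*
$$h_x=F_x(h_{\sigma^{-1}x})\ \text{ if }\sigma x\ne x,\qquad h_x=1\ \text{ if }\sigma x=x.$$
*Its support is rwo, and is countable if $S$ is countable.*

*Proof.* A non-trivial orbit $O$ is ordered like $\mathbb Z$, and $O\cap S$ is empty or has a maximum. Put $h_x=1$ at the points of $O$ above $O\cap S$. The equations then determine $h$ on the rest of $O$, from the top down.

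The support lies in $\{\tau^n s:n\ge0,\ s\in S\}$, where $\tau x=\min(\sigma x,\sigma^{-1}x)\le x$. Every sequence $(n_i,s_i)$ in $\mathbb N\times S$ has indices $i<j$ with $n_i\le n_j$ and $s_i\ge s_j$. Since $\tau$ is increasing, $\tau^{n_j}s_j\le\tau^{n_i}s_i$. So the support is rwo. ∎

## 3. Amalgamation

As in the right-ordered theory [4], we first amalgamate actions on chains. We impose a condition on supports which will yield a two-sided order.

A *$G$-scale* is a chain $\Lambda\supseteq\Gamma(G)$ with an order-preserving $G$-action extending the action on $\Gamma(G)$, such that $g\lambda=\lambda$ whenever $v(g)\le\lambda$. It is also an $A$-scale for every $A\le G$.

**Lemma 3.** *Let $A$ be tame in $G$, let $\Lambda$ be a $G$-scale, and let $\Lambda'$ be an $A$-scale extending the $A$-scale $\Lambda$. Then some $G$-scale $\Lambda''$ extends both the $G$-scale $\Lambda$ and the $A$-scale $\Lambda'$.*

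*Proof.* For an initial segment $\kappa$ of $\Lambda$, put $D_\kappa=\{1\}\cup\{g\in G:v(g)\in\kappa\}$. This convex subgroup fixes $\Lambda\setminus\kappa$ pointwise, so it preserves $\kappa$. For $\lambda\in Y=\Lambda'\setminus\Lambda$, put $\kappa(\lambda)=\{\mu\in\Lambda:\mu<\lambda\}$. Let $Z$ be the quotient of $G\times Y$ by
$$(g,\lambda)\sim(gda,a^{-1}\lambda)\qquad(d\in D_{\kappa(\lambda)},\ a\in A).\tag{1}$$
This is an equivalence relation because $aD_{\kappa(\lambda)}a^{-1}=D_{\kappa(a\lambda)}$. For each $g$, the map $\lambda\mapsto[g,\lambda]$ is injective because $A\cap D_{\kappa(\lambda)}$ fixes $\lambda$.

A point $z=[g,\lambda]$ has two well-defined invariants: the initial segment $\kappa(z)=g\kappa(\lambda)$, and the $D_{\kappa(z)}$-orbit $O(z)$ of $gA$ in $G/A$. Order $\Lambda''=\Lambda\sqcup Z$ as follows.

- Place $z$ in the cut $\kappa(z)$ of $\Lambda$.
- Order points in the same cut by their orbits $O(z)$. Distinct orbits are disjoint intervals by Lemma 1.
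- By (1), the points with the same two invariants as $[g,\lambda]$ are exactly the $[g,\mu]$ with $\kappa(\mu)=\kappa(\lambda)$. Order them by $\mu$. Replacing $g$ by $gda$ replaces each $\mu$ by $a^{-1}\mu$, so this is well defined.

Left multiplication on $Z$, together with the given action on $\Lambda$, preserves this order. The map $\lambda\mapsto[1,\lambda]$ embeds $\Lambda'$ as an $A$-scale. Finally, if $v(h)<[g,\lambda]$, then $g^{-1}hg\in D_{\kappa(\lambda)}$, so $h$ fixes $[g,\lambda]$. ∎

**Proof of Theorem C.** Put $\Pi=G*_AH$.

*Step 1: a common scale.* Glue $\Gamma(G)$ and $\Gamma(H)$ along $\Gamma(A)$. In each cut of $\Gamma(A)$, put the classes of $H$ below those of $G$. This gives an $A$-scale $\Theta$.

Apply Lemma 3 to $\Gamma(G)\subseteq\Theta$ to get a $G$-scale $\Lambda_1$, and then to $\Gamma(H)\subseteq\Lambda_1$ to get an $H$-scale $\Lambda_2$. Continue alternately, obtaining $\Lambda_{n+2}$ from $\Lambda_n\subseteq\Lambda_{n+1}$. The union $\Lambda$ is both a $G$-scale and an $H$-scale, and the two actions agree on $A$. So $\Pi$ acts on $\Lambda$, and $\Lambda=\Pi\Theta$.

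*Step 2: a filtration.* Let $\mathcal T$ be the Bass–Serre tree of $\Pi$. An element is *elliptic* if it fixes a vertex. On a vertex stabilizer $\Pi_u=\pi G\pi^{-1}$ or $\pi H\pi^{-1}$, define $v(\pi g\pi^{-1})=\pi v(g)\in\Lambda$ for $g\neq1$. These definitions agree at adjacent vertices, and fixed sets in $\mathcal T$ are connected. So $v$ is well defined and equivariant on elliptic elements. An elliptic element $g$ fixes every $\lambda\ge v(g)$.

Let $\Pi_{\le\lambda}$ and $\Pi_{<\lambda}$ be generated by the elliptic elements with $v\le\lambda$ and $v<\lambda$, respectively. We claim that
$$\Pi_{\le\lambda}\cap\Pi_u=\{g\in\Pi_u:v(g)\le\lambda\},\quad\text{and likewise with }<.\tag{2}$$
Write $S$ for the generated group and $N_u$ for the right-hand side. The family $(N_u)$ is $S$-equivariant, so $N_u$ is normal in $S_u$. For an edge $e=uw$ we have $N_u\cap S_e=N_w\cap S_e=:N_e$.

By Bass–Serre theory [12, §I.5], $S$ is the fundamental group of a graph of groups on $S\backslash\mathcal T$. The quotients $S_u/N_u$ and $S_e/N_e$ form another graph of groups, with injective edge maps. The natural map from $S$ to its fundamental group kills every $N_u$, so this map is trivial. Vertex groups inject into fundamental groups, so $S_u=N_u$. This proves (2).

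*Step 3: for each $g\ne1$ there is a least $\lambda$ with $g\in\Pi_{\le\lambda}$.* At least one such $\lambda$ exists, since $G\cup H$ generates $\Pi$. Fix a vertex $u$ and induct on $d(u,gu)$. If $gu=u$, use (2).

Otherwise, consider an interior vertex $w$ of the geodesic from $u$ to $gu$, with incoming edge $e$ and outgoing edge $e'$. Call $h\in\Pi_w$ a *fold* if $he'=e$. The folds at $w$ form a non-trivial coset of the tame subgroup $\Pi_{e'}\le\Pi_w$. So one of them has least class.

Suppose $g\in\Pi_{\le\lambda}$. The quotient $\Pi_{\le\lambda}\backslash\mathcal T$ is a tree, because $\Pi_{\le\lambda}$ is generated by elliptic elements [12, §I.5.4]. The geodesic maps to a closed path in this tree, which must backtrack. Hence $\Pi_{\le\lambda}$ contains a fold, and by (2) that fold has class at most $\lambda$.

Choose a fold $h$ whose class $\mu$ is least over the finitely many interior vertices. We have shown that
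$$\{\lambda:g\in\Pi_{\le\lambda}\}=\{\lambda\ge\mu:hg\in\Pi_{\le\lambda}\}.$$
Since $d(u,hgu)\le d(u,gu)-2$, this set has a least element by induction. If $hg=1$, the least element is $\mu$.

*Step 4: signs.* The group $\Pi_{\le\lambda}$ fixes $\lambda$, so it normalizes $\Pi_{<\lambda}$. Put $B_\lambda=\Pi_{\le\lambda}/\Pi_{<\lambda}$.

For $\gamma\in\Gamma(G)$, let $C_\gamma\subseteq B_\gamma$ be the image of the positive elements of $G$ of class $\gamma$. Do the same for $H$. The two definitions agree for $\gamma\in\Gamma(A)$, since by tameness an element of class $\gamma$ has the form $ra$ with $a\in A$ and $v(r)<\gamma$. We obtain an $A$-equivariant family $(C_\gamma)_{\gamma\in\Theta}$, which is $G$-equivariant on $\Gamma(G)$ and $H$-equivariant on $\Gamma(H)$.

Extend it through each application of Lemma 3 by
$$C_{[g,\lambda]}=gC_\lambda g^{-1}.$$
This respects (1), by $A$-equivariance and because $D_{\kappa(\lambda)}\subseteq\Pi_{<\lambda}$ acts trivially on $B_\lambda$. The resulting family $(C_\lambda)_{\lambda\in\Lambda}$ is equivariant under $G$ and $H$, hence under $\Pi$.

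For $\lambda\in\Theta$, the set $C_\lambda$ is a semigroup, it omits $1$ by (2), and $C_\lambda\cup\{1\}\cup C_\lambda^{-1}$ is a subgroup. By equivariance this holds for all $\lambda$. Again by equivariance, this subgroup contains the image of every elliptic element of class $\lambda$. So it equals $B_\lambda$.

Call $g\neq1$ positive if its image lies in $C_\lambda$, where $\lambda$ is given by Step 3. The positive elements form a conjugation-invariant semigroup containing exactly one of $g,g^{-1}$ for each $g\ne1$. By (2), the resulting order extends those of $G$ and $H$. ∎

The next proof adapts the classical argument of Higman, Neumann and Neumann.

**Corollary 4.** *An order isomorphism $\phi:A\to B$ between tame subgroups of $G$ is induced by conjugation in some ordered overgroup of $G$.*

*Proof.* Let $W=(\bigoplus_{i\in\mathbb Z}G_i)\rtimes\langle s\rangle$, where $G_i\cong G$, $sg_is^{-1}=g_{i+1}$, and the largest index dominates. The subgroups $G_0\times A_1$ and $G_0\times B_1$ are tame. Indeed, elements outside the direct sum are reduced, and inside it we can make coordinate $0$ trivial and coordinate $1$ trivial or reduced.

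By Theorem C, amalgamate $W$ with a copy $W'$ along $\mathrm{id}\times\phi$. For $a\in A$ we get $sa_0s^{-1}=s'\phi(a)_0s'^{-1}$. ∎

## 4. Proof of Theorem B

It suffices to solve $b=(xax^{-1})(yay^{-1})$ in an ordered overgroup of $G$, for one given pair $a,b>1$. One then adjoins such $x,y$ for all pairs by transfinite induction, repeats this $\omega$ times, and takes the union.

*Step 1: adjoining lines.* Fix the maps $\varphi_\gamma$. There are reals $c(g,\gamma)>0$ with $\varphi_{g\gamma}(ghg^{-1})=c(g,\gamma)\varphi_\gamma(h)$. So $G$ acts on $V=\bigoplus_{\gamma\in\Gamma(G)}\mathbb Re_\gamma$ by $ge_\gamma=c(g,\gamma)e_{g\gamma}$. If $v(g)\le\gamma$, then $g$ fixes $e_\gamma$.

We give $V\rtimes G$ a non-lexicographic order. For $(f,g)\ne1$, let $\gamma$ be the maximum of $\operatorname{supp}f\cup\{v(g)\}$. Call $(f,g)$ positive if
$$\psi_\gamma(f,g)=(f_\gamma+\varphi_\gamma(g),\,f_\gamma)$$
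is lexicographically positive in $\mathbb R^2$.

The map $\psi_\gamma$ is a homomorphism on $V_{\le\gamma}\rtimes G_{\le\gamma}$ with kernel $V_{<\gamma}\rtimes G_{<\gamma}$, where subscripts on $V$ restrict the support. So the positive elements form a semigroup containing exactly one of each pair of non-trivial mutual inverses. Conjugation by $G$ preserves positivity. Conjugation by $f'\in V$ adds $f'-gf'$ to $f$, and this vector is supported below $v(g)$. So it too preserves positivity.

We obtain an ordered overgroup of $G$ in which the line $\mathbb Re_\gamma$ has class $\gamma$.

*Step 2: matching leading terms.* We now have lines $C'$ and $C$ in the classes of $a$ and $b$. Choose positive $c'\in C'$ and $c\in C$ with $v(ac'^{-1})<v(a)$ and $v(bc^{-2})<v(b)$. By Corollary 4, $c'$ is conjugate to $c$ in an ordered overgroup $\tilde G$. Put
$$A=\tilde G_{\le v(c)}=N\rtimes C,\qquad N=\tilde G_{<v(c)}.$$
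After replacing $a$ by a conjugate, we have $a=mc$ and $b=nc^2$ with $m,n\in N$.

*Step 3: solving the equation over $A$.* Identify $C$ with $\mathbb R^{>0}$. Let $\mathrm{Aff}=\mathbb R\rtimes C$ be the group of increasing affine maps of $\mathbb R$. Let $B$ be the group of functions $\mathbb R\to N$ with rwo support, ordered by the value at the top of the support. Let $\alpha\in\mathrm{Aff}$, with slope $\alpha'\in C$, act on $B$ by
$$(\alpha\cdot f)(t)=\alpha'f(\alpha^{-1}t)\alpha'^{-1}.$$
Put $H=B\rtimes\mathrm{Aff}$. Embed $A$ in $H$ by taking $N$ to the functions supported at $0$, and $C$ to the linear maps.

Then $A$ is tame in $H$. Right multiplication by $C$ turns the affine part of any element into a translation. If this translation is non-trivial, the element is reduced. Otherwise, multiply by $N$ to make the value at $0$ trivial.

We claim that *if $\alpha$ has slope $c$ and fixed point $z$, then $f\alpha$ is conjugate in $H$ to $f(z)c\in A$.* Conjugating by a translation, assume $z=0$, so that $\alpha=c$. Lemma 2 gives $h\in B$ with $h(0)=1$ and $h(t)=f(t)\,(c\cdot h)(t)$ for $t\ne0$. Then $h^{-1}fch=f(0)c$.

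Take $\alpha_1(t)=ct+c$ and $\alpha_2(t)=ct-1$. Then $\alpha_1\alpha_2=c^2$. Their fixed points $z_1,z_2$ are distinct, so $\alpha_1z_2\ne z_1$. For $f_1\in B$, put $f_2=\alpha_1^{-1}\cdot(f_1^{-1}n)$. Then
$$(f_1\alpha_1)(f_2\alpha_2)=nc^2=b.$$
Choose $f_1(z_1)=m$, and choose $f_1(\alpha_1z_2)$ so that $f_2(z_2)=m$. By the claim, both factors are conjugate to $a$.

Finally, $A$ is convex in $\tilde G$ and tame in $H$. By Theorem C, $\tilde G*_AH$ is the required overgroup. ∎

## 5. A product in which every element is conjugate into a factor

A *family* $A=(A_x)_{x\in X}$ consists of ordered groups indexed by a chain. A *morphism* of families is a strictly increasing map $\sigma$ of index chains together with embeddings $A_x\to A'_{\sigma x}$. Write $B[Y]$ for the constant family with value $B$ and index chain $Y$.

A *product* is a functor $\Psi$ from families to ordered groups and embeddings, with natural embeddings of the *factors* $A_x\to\Psi(A)$. We require every element of $\Psi(A)$ to come from a countably indexed subfamily. A *map of products* is a natural embedding that is the identity on the factors.

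An automorphism $\sigma$ of a group $N$ is *acyclic* if every element of $N$ has the form $h\sigma(h)^{-1}$. Equivalently, all elements of the coset $N\sigma$ in $N\rtimes\langle\sigma\rangle$ are conjugate under $N$. Inverses and conjugates of acyclic automorphisms are acyclic. An action is *acyclic* if every non-identity element acts acyclically.

**Proposition 5.** *There is a product $\Phi$ with the following properties, for every family $A$.*

1. *Each factor is tame in $\Phi(A)$.*
2. *Each non-trivial element of $\Phi(A)$ is conjugate into exactly one factor.*
3. *If an automorphism $\sigma$ of $A$ is acyclic on $A_x$ whenever $\sigma x=x$, then it is acyclic on $\Phi(A)$.*

The construction combines ideas from Hall's wreath powers [9], Hahn products and Lazard elimination.

### 5.1. The operation $\Psi\mapsto\Psi^+$

Fix a product $\Psi$ and a family $A$. Define increasing chains $P^\alpha$ for $\alpha<\omega_1$, with $P^0=\{1\}$ and with unions at limits. Let $P^{\alpha+1}$ consist of the sequences
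$$g=(g_x)_{x\in X},\qquad g_x\in\Psi(A_x[P^\alpha_{>x}]),$$
with countable rwo support. Here $1$ is the trivial sequence, and $P^\alpha_{>x}$ consists of the elements supported above $x$. Compare two sequences at the largest index where they differ. Functoriality gives the inclusions $P^\alpha\subseteq P^{\alpha+1}$.

By countability, $P=\bigcup P^\alpha$ consists of all sequences with countable rwo support and with
$$g_x\in L_x:=\Psi(A_x[P_{>x}]).$$
The *depth* of $g$ is the least $\alpha$ with $g\in P^\alpha$. Let $g_{>x}$ be the truncation of $g$ to the indices above $x$.

By induction on $\alpha$, define maps $P^\alpha\to P$, $g\mapsto ug$, simultaneously for all $u\in P$. Put $u1=u$ and
$$(ug)_x=u_x\,(u_{>x}*g_x).\tag{3}$$
Here $p*$ is the embedding induced by the map $p'\mapsto pp'$ on indices, and the indices involved have smaller depth than $g$. The induction also shows that $g\mapsto ug$ is strictly increasing and that $\operatorname{supp}(ug)\subseteq\operatorname{supp}u\cup\operatorname{supp}g$. So (3) makes sense.

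Truncation is multiplicative by (3). Induction on the depth of $g$ then gives $1g=g$ and $(uu')g=u(u'g)$. A left inverse $u$ of $g$ is obtained by solving $u_x=(u_{>x}*g_x)^{-1}$ downwards along $\operatorname{supp}g$. Thus $P$ is a left-ordered group.

If $x$ is the top index of the support of $g$, then it is also the top index of $ugu^{-1}$, with coordinate $u_x(u_{>x}*g_x)u_x^{-1}$. So the order is bi-invariant, and the top index is a conjugacy invariant.

Identify $L_x$ with the sequences supported at $x$, and $A_x$ with the factor of $L_x$ of index $1$. The factor of index $p$ is then $pA_xp^{-1}$. Put $\Psi^+(A)=P$.

Morphisms of families and maps of products act on sequences coordinatewise, and on the indices by recursion on depth. They preserve the order and (3). By induction on depth, each element comes from a countable subfamily. So $\Psi^+$ is a product, and $\Psi\mapsto\Psi^+$ is a functor.

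### 5.2. A fixed point

**Lemma 6.** *Free products can be ordered so that they form a product $\Phi_0$ for which the canonical homomorphism $\Phi_0\to\Phi_0^+$ is a map of products. An element of length $m\ge2$ has coordinates of length less than $m$.*

*Proof.* A reduced word $w=a_1\cdots a_m$, with $a_i\in A_{x_i}$, has a value in every product. Let $p_i$ be $a_1\cdots a_{i-1}$ with the letters of index $\le x$ deleted. Let $w_x$ be the word formed by the letters $a_i$ with $x_i=x$, where $a_i$ is placed in the factor indexed by the value of $p_i$. By (3), the $x$-coordinate of $w$ in $\Psi^+(A)$ is the value of $w_x$ under $\Psi$. If $m\ge2$, then $w_x$ and all $p_i^{-1}p_j$ have length less than $m$.

Take the largest $x$ such that $w$ stays non-trivial when the letters of index $<x$ are deleted. The coordinates above $x$ are trivial. The kernel of the retraction
$$\mathop{\ast}_{y\ge x}A_y\longrightarrow F=\mathop{\ast}_{y>x}A_y$$
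is the free product of the groups $pA_xp^{-1}$, $p\in F$. So $w_x$ is a non-trivial word, provided that distinct $p_i\in F$ have distinct values. In that case the signs of the $p_i^{-1}p_j$ under $\Psi^+$ determine the order of the indices in $w_x$. If $w_x$ also has non-trivial value under $\Psi$, its sign is the sign of $w$ under $\Psi^+$.

Let $\Psi_0$ be the lexicographic direct sum, and put $\Psi_{n+1}=\Psi_n^+$. By induction on $m$, the value of $w$ under $\Psi_n$ is non-trivial and has the same sign for all $n\ge m$. These eventual signs define a functorial bi-invariant order on free products. Call the resulting product $\Phi_0$. A second induction on $m$, using the same description with $\Psi=\Phi_0$, shows that $w$ has this same sign under $\Phi_0^+$. ∎

Put $\Phi_{\alpha+1}=\Phi_\alpha^+$, and take direct limits at limit ordinals. The connecting maps are obtained from Lemma 6 by applying $+$. At a limit $\lambda$, the maps $\Phi_\alpha^+\to\Phi_\lambda^+$ induce $\Phi_\lambda\to\Phi_\lambda^+$.

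Let $\Phi=\Phi_{\omega_1}$. By countability and induction on depth, every element of $\Phi^+(A)$ comes from some $\Phi_\alpha^+(A)$ with $\alpha<\omega_1$. So $\Phi\to\Phi^+$ is an isomorphism, and we identify $\Phi(A)$ with $P=\Phi^+(A)$.

Define the *rank* of $g$ to be its length if $g\in\Phi_0(A)$. Otherwise let it be $\omega+\alpha$, where $\alpha$ is least with $g\in\Phi_\alpha(A)$. Morphisms do not increase rank. **If $g$ lies in no factor, then all its coordinates have smaller rank than $g$.** Our inductions on rank run over all families at once.

### 5.3. Proof of Proposition 5

*Part (1).* We show that $gA_x$ contains $1$ or a reduced element. This is clear if $g\in A_x$, or if the top index of $g$ is not $x$. Otherwise $g_x$ has smaller rank. By induction, $g_xa$ is trivial or reduced in $L_x$ for some $a\in A_x$. Passing from $g$ to $ga$ only replaces $g_x$ by $g_xa$. So $ga$ is trivial or reduced.

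*Parts (2) and (3).* We prove the following statement.

> For every automorphism $\sigma$ of $A$ and every $g\in P$, some element $h^{-1}g\sigma(h)$ is trivial or lies in a factor $A_x$ with $\sigma x=x$.

This gives (3). With $\sigma=\mathrm{id}$ it gives (2), since the top index is a conjugacy invariant.

The map $F(h)=g\sigma(h)$ acts coordinatewise:
$$F(h)_x=F_x(h_{\sigma^{-1}x}),\qquad F_x(l)=g_x\,(g_{>x}*\sigma(l)).$$
Each $F_x$ is a bijection, and $F_x(1)=g_x$. If $\sigma$ fixes no index, Lemma 2 gives $h=F(h)$, and we are done.

In general, call a fixed index $x$ *bad* if $F_x$ has no fixed point. Suppose $x$ is bad and $y<x$ is another fixed index. The map $p\mapsto g_{>y}\sigma(p)$ has no fixed point in $P_{>y}$, since the $x$-coordinate of such a point would be fixed by $F_x$. Hence $l\mapsto g_{>y}*\sigma(l)$ is induced by an automorphism of $A_y[P_{>y}]$ that fixes no index. By the case just treated, $F_y$ has a fixed point. So there is at most one bad index.

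Choose $h$ as follows. On non-fixed indices, use Lemma 2. At a fixed index $y$ that is not bad, take a fixed point of $F_y$, choosing $1$ if $g_y=1$. At a bad index, take $1$. The support of $h$ is countable and rwo. If no index is bad, then $F(h)=h$.

If $x$ is bad, then $F(h)$ and $h$ agree away from $x$. By (3),
$$h^{-1}g\sigma(h)=(h_{>x})^{-1}*g_x\in L_x.$$
If $g$ lies in a factor, that factor is $A_x$, because $g_x\neq1$, and there was nothing to prove. Otherwise the displayed element has smaller rank than $g$.

Apply the induction hypothesis to this element and to the automorphism of $A_x[P_{>x}]$ induced by $\sigma$. A further twisted conjugation gives $1$, or gives $pap^{-1}$ with $a\in A_x$ and $\sigma(p)=p$. Finally, $p^{-1}(pap^{-1})\sigma(p)=a$. ∎

## 6. Merging conjugacy classes

Consider the following hypothesis.

> **(H)** $N$ and $T$ are ordered groups, a group $Q$ acts on $T$, and $T\rtimes Q$ acts acyclically on $N$. There is a $Q$-equivariant embedding $\theta:T\to N$ with tame image.

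**Lemma 7.** *Assume (H). There are an ordered group $K$ with an acyclic action of $\mathbb R\times Q$, and a $Q$-equivariant embedding $N\rtimes T\to K$, with these properties: $N$ is tame in $K$, and every element of $K$ is conjugate in $K\rtimes\mathbb R$ to an element of $N$.*

*Proof.* **Finite sets of indices.** For finite $F\subset\mathbb R$ we define ordered groups $K_F$, each with a $Q$-action and with tame, $Q$-equivariant copies $N_x$ of $N$ for $x\in F$. Put $K_\emptyset=1$.

Let $x=\min F$ and $P=K_{F\setminus\{x\}}$. If $x+1\in F$, let $T_x$ be the copy of $\theta(T)$ in $N_{x+1}$, acting on $N$ as $T$ does. Otherwise let $T_x=1$. By Lemma 1, $T_x$ is tame in $P$, so $P/T_x$ is a chain.

Over a coset $pT_x$ place the copy $\{[p,n]:n\in N\}$ of $N$, where $[pt,n]=[p,t(n)]$ for $t\in T_x$. The group $P\rtimes Q$ acts on this family by
$$(p',q)[p,n]=[p'q(p),q(n)].$$
Let the *layer* $L$ be the $\Phi$-product of this family. Put $K_F=L\rtimes P$, and let $N_x$ be the factor over the coset $T_x$. All the $N_y$ are tame in $K_F$, by Proposition 5(1) and Lemma 1.

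The *leading index* of $g\ne1$ is the largest $x\in F$ such that $g$ has non-trivial image in $K_{F\cap[x,\infty)}$. It depends only on $v(g)$.

For $F\subseteq F'$ we define embeddings $K_F\to K_{F'}$ by induction on $|F'|$. Let $x=\min F'$. If $x\notin F$, use the inclusion $P'\le L'\rtimes P'$. If $x\in F$, functoriality of $\Phi$ gives the embedding, once we know that $P/T_x\to P'/T'_x$ is strictly increasing. For this it suffices that reduced elements remain reduced. That is clear if $T_x=T'_x$. Otherwise $x+1\notin F$, so no element of $P$ has leading index $x+1$, and it is again clear.

These embeddings preserve the $N_x$ and leading indices. They are compatible with one another, with the projections, and with $Q$.

**The group $K$.** Suppose $F\subset\mathbb R$ has finite intersection with every $[y,\infty)$. Put $K_F=\varprojlim_y K_{F\cap[y,\infty)}$, ordered by the first non-trivial image. Let $K$ be the direct limit of these groups. Translation of indices gives an action of $\mathbb R$ on $K$ that commutes with $Q$.

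The subgroup $N_0\rtimes T_0$ of $K_{\{0,1\}}$ is a $Q$-equivariant copy of $N\rtimes T$. Moreover, $N_0$ is tame in $K$. Elements with leading index other than $0$ are reduced, and for the others we use tameness in $K_{F\cap[0,\infty)}$.

**Conjugacy.** Every $\sigma\ne1$ in $P\rtimes Q$ is acyclic on the layer $L$. Indeed, if $\sigma$ fixes $pT_x$, then $p^{-1}\sigma p$ is a non-trivial element of $T_x\rtimes Q$. It is acyclic on $N$ by (H), so Proposition 5(3) applies. We deduce:

> $(*)$ Two elements of $K_F\rtimes Q$ with the same non-trivial image in some $K_{F\cap[y,\infty)}\rtimes Q$ are conjugate under $K_F$.

To see this, conjugate by an element of the next layer so that the next images agree, and continue. The products of the successive conjugators converge in the inverse limit.

Let $g\in K_F$ have leading index $x$. By Proposition 5(2), and because $P$ permutes the factors transitively, the image of $g$ in $K_{F\cap[x,\infty)}$ is conjugate to a non-trivial element of $N_x$. By $(*)$, so is $g$ itself. A translation moves $N_x$ to $N_0$.

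**Acyclicity.** Taking $y$ above $F$ in $(*)$ shows that $Q$ acts acyclically on $K$. Now let $\sigma=(r,q)$ with $r<0$, and let $g\in K_F$. The product
$$h=g\,\sigma(g)\,\sigma^2(g)\cdots$$
converges in $K_{F'}$, where $F'=\bigcup_{j\ge0}(F+jr)$. It satisfies $g=h\sigma(h)^{-1}$. The case $r>0$ follows by inversion. ∎

**Proposition 8.** *Assume (H). Suppose that $Q$ fixes a line of $N$ pointwise, and that all positive elements of $N$ are conjugate in $N\rtimes T$. Then $N\rtimes T$ embeds $Q$-equivariantly in an ordered group $M$ with three conjugacy classes, such that $Q$ acts acyclically on $M$ and $N$ is tame in $M$.*

*Proof.* The triple $(K,\mathbb R,Q)$ from Lemma 7 again satisfies (H), with $\theta$ mapping $\mathbb R$ onto the fixed line. Iterating gives
$$N\rtimes T\le K_1\le K_1\rtimes\mathbb R\le K_2\le K_2\rtimes\mathbb R\le\cdots.$$
Let $M$ be the union. Every element of $M$ is conjugate into $N$, so all positive elements are conjugate. Acyclicity and tameness pass to the union $M=\bigcup K_i$. ∎

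This iteration imitates the hierarchy of hyperexponentials in [1]. The choice $N=\mathbb R$, $T=\mathbb R^{>0}$, $Q=1$, $\theta=\log$ already answers Glass's question. The operators $Q$ allow us to embed nilpotent groups as well.

## 7. Proof of Theorem A

Give variables $x_1,\dots,x_n$ positive integer weights $w_1,\dots,w_n$. Let $V_i$ be the space of polynomials in $\mathbb R[x_1,\dots,x_{i-1}]$ of weighted degree less than $w_i$. Let $J$ be the group of automorphisms $q$ of the $\mathbb R$-algebra $\mathbb R[x_1,\dots,x_n]$ with $q(x_i)-x_i\in V_i$ for all $i$.

Let $J_i\le J$ be the subgroup fixing $x_j$ for $j>i$, and let $T_i$ be the subgroup fixing $x_j$ for $j\ne i$. Then $J_i=T_i\rtimes J_{i-1}$. The map $q\mapsto q(x_i)-x_i$ is a $J_{i-1}$-equivariant isomorphism $T_i\to V_i$.

**Lemma 9.** *The action of $J$ extends to an ordered field $k\supseteq\mathbb R[x_1,\dots,x_n]$ so that (H) holds for $N=(k,+)$, $T=k^{>0}$ acting by multiplication, and $Q=J$.*

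*Proof.* **Coefficients.** Take a maximal proper filter $\mathcal U$ of open subsets of $\mathbb R^n$. It is prime, and it contains every dense open subset of each of its members. Let $k_0$ be the ring of real-analytic functions on members of $\mathcal U$, where two functions are identified if they agree on a member.

For such a function $f$, the sets $\{f>0\}$, $\{f<0\}$ and $\operatorname{int}\{f=0\}$ are disjoint and have dense union in the domain. So exactly one of them lies in $\mathcal U$. Thus $k_0$ is an ordered field, and $\log:k_0^{>0}\to k_0$ is an order isomorphism. The coordinate functions $t_1,\dots,t_n$ are algebraically independent over $\mathbb R$.

Let $D\ne0$ be a polynomial vector field, and let $f,g\in k_0$ be not both zero. Then
$$f+gD:k_0\to k_0\quad\text{is surjective.}\tag{4}$$
This is clear if $g=0$. Otherwise, given $b\in k_0$, work on a member of $\mathcal U$ where $f,g,b$ are defined and $gD$ does not vanish. Rectifying $gD$ shows that $fy+gDy=b$ has an analytic solution near each point. A maximal disjoint family of open balls carrying solutions has dense union, so it gives a solution in $k_0$.

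**The field.** We use the logarithmic monomials of transseries theory, as in [1, Example 2.2]. Let $\mathfrak M$ be the group of formal products $\mathfrak m=\prod_{j\ge0}\ell_j^{r_j}$ with $r_j\in\mathbb R$, ordered by the first non-zero exponent. Let $k=k_0((\mathfrak M))$ be the Hahn field of series with rwo support.

Call a series *small* if its support lies below the monomial $1$. By Neumann's lemma [11], power series can be evaluated at small series. For $c\in k_0^{>0}$ and small $\eta$, put
$$\log\big(c\,\mathfrak m\,(1+\eta)\big)=\sum_j r_j\ell_{j+1}+\log c+\sum_{i\ge1}\frac{(-1)^{i+1}}{i}\eta^i.$$
This is an embedding $k^{>0}\to(k,+)$. Its image consists of the series $\sum_{j\ge1}s_j\ell_j+y$ with $s_j\in\mathbb R$ and $\operatorname{supp}y\le1$.

The image is tame. Given a series, remove its terms with monomial $\le1$. Then subtract a real number from the coefficient of each $\ell_j$, $j\ge1$, making that coefficient zero or $\mathbb R$-reduced in $(k_0,+)$. The result is zero or reduced with respect to the image.

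**The action.** Put $\varepsilon=\ell_0^{-1}$ and $x_i=\varepsilon^{-w_i}t_i$. For $q\in J$, the weight condition gives
$$\delta_i:=\varepsilon^{w_i}(q(x_i)-x_i)\in\varepsilon\,\mathbb R[t,\varepsilon].$$
Define $q(\sum c_{\mathfrak m}\mathfrak m)=\sum c_{\mathfrak m}(t+\delta)\,\mathfrak m$, expanding each coefficient by Taylor's formula. Taylor expansion respects sums, products and composition. So this is an action by field automorphisms that commutes with $\log$. It extends the given action. It preserves leading terms, and hence the order.

**Acyclicity.** We must show that $\lambda q-1$ is surjective on $k$ whenever $(\lambda,q)\ne(1,1)$. View this operator as a Hahn series over $\mathfrak M$ with coefficients in $\operatorname{End}_{\mathbb R}(k_0)$.

If $q\ne1$, the leading term of $q-1$ is $\varepsilon^sD$. Here $\varepsilon^s$ is the least power of $\varepsilon$ occurring in $\delta$, and $D$ is a non-zero polynomial vector field. Since
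$$\lambda q-1=(\lambda-1)+\lambda(q-1),$$
the leading term of $\lambda q-1$ is $\mathfrak m(f+gD)$, with $f,g$ not both zero. If $q=1$, the same holds with $g=0$.

By (4), $f+gD$ has an $\mathbb R$-linear right inverse $\rho$. Then $(\lambda q-1)\mathfrak m^{-1}\rho=1-\Delta$, where $\Delta$ is small. This operator has inverse $\sum_{i\ge0}\Delta^i$, so $\lambda q-1$ is surjective. ∎

Order $T_i\cong V_i$ as a subgroup of $k$, and order $J_i=T_i\rtimes J_{i-1}$ lexicographically.

**Lemma 10.** *$J$ embeds in an ordered group with three conjugacy classes.*

*Proof.* Each $V_i$ is tame in $k$. Being finite-dimensional over $\mathbb R$, it has finitely many Archimedean classes. If $y\in k$ has the class of a non-zero $p\in V_i$, then subtracting a suitable real multiple of $p$ lowers the class of $y$. After finitely many steps we reach $0$ or a reduced element.

We construct ordered groups $M_n,\dots,M_0$, each with three conjugacy classes. The group $J_i$ will act acyclically on $M_i$, and $(k,+)$ will be embedded in $M_i$ tamely and $J_i$-equivariantly. Throughout, the fixed line is $\mathbb R\subset k$.

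Lemma 9 and Proposition 8 give $M_n$. Given $M_i$, apply Proposition 8 with $N=M_i$, $T=T_i$, $Q=J_{i-1}$ and $\theta:T_i\cong V_i\subset k\subset M_i$. This gives $M_{i-1}$, together with an embedding
$$M_i\rtimes J_i=(M_i\rtimes T_i)\rtimes J_{i-1}\le M_{i-1}\rtimes J_{i-1}.$$
Since $J_0=1$, we obtain $J\le M_n\rtimes J_n\le\dots\le M_0$. ∎

**Lemma 11.** *Let $S$ be a finite set of positive elements in a finitely generated ordered nilpotent group $L$. For suitable $n$ and weights, some homomorphism $L\to J$ maps $S$ to positive elements.*

*Proof.* The Hirsch length of $L$ is finite, so its convex subgroups form a finite chain. They are therefore normal. The group $L$ acts on each Archimedean factor of this chain by positive real scalars, and nilpotency forces these scalars to be $1$. So the chain is a central series with free abelian factors.

On each factor, approximate the real embedding by a rational functional. This gives a homomorphism onto $\mathbb Z$ that is positive on the elements of $S$ of that class. Refine the series through the kernels of these homomorphisms to a central series with infinite cyclic factors. We obtain Mal'cev coordinates $x_1,\dots,x_n:L\to\mathbb Z$ in which the first non-zero coordinate of each element of $S$ is positive.

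By Hall's theorem [8], there are polynomials $f_i$ with $f_i(\,\cdot\,;0)=0$ such that
$$x_i(hg)=x_i(h)+x_i(g)+f_i\big(x_1(h),\dots,x_{i-1}(h);\,x_1(g),\dots,x_{i-1}(g)\big).$$
So $L$ acts on $\mathbb R[x_1,\dots,x_n]$ by $(gp)(h)=p(hg)$. If the weights grow fast enough, this action is a homomorphism $L\to J$.

Suppose $x_i(g)>0$ is the first non-zero coordinate of $g$. Then $g$ fixes $x_1,\dots,x_{i-1}$ and adds a positive constant to $x_i$. So its image in $J$ is positive. ∎

**Conclusion.** Let $G$ be nilpotently approximable, and let $X\subseteq G$ be finite. Put $S=\{g^{-1}h:g,h\in X\cup\{1\},\ g<h\}$. By the definition and Lemmas 10 and 11, some homomorphism from $\langle S\rangle=\langle X\rangle$ to an ordered group with three conjugacy classes is strictly increasing on $X$.

Having exactly three conjugacy classes is a first-order property. By compactness, $G$ embeds in an ordered group $M$ with three conjugacy classes.

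By Proposition 5(2), the product $\Phi(M,\dots,M)$ with $m$ factors has exactly $2m+1$ conjugacy classes, and it contains $G$. The Löwenheim–Skolem theorem gives an elementary substructure containing $G$ of cardinality $\max(|G|,\aleph_0)$. This proves Theorem A. ∎
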